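\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Df}{\mathfrak D}
\DeclareMathOperator{\disc}{disc}
\newcommand{\step}[1]{\begin{center}{\bf #1}\end{center}}

\title{A Northcott property for the Mahler measure\\ under restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite set $S$ of primes, and consider the algebraic numbers unramified outside $S$ and
wildly ramified at no more than one prime. We show that those of bounded Mahler measure are,
whatever their degree, radicals of finitely many numbers, up to roots of unity. In particular,
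only finitely many of them are Pisot or Salem numbers below a given bound. The underlying height
bound is explicit, and uniform over the maximal tame extension of $\Q$ unramified outside $S$.
The main step is a local form of Mahler's discriminant inequality in which the degree is replaced
by its logarithm. We combine it with a recent inequality between heights and differents, derived
from a preprint of OpenAI.
\end{abstract}

\section{Introduction.}

For a place $w$ of a number field $K$, let $|\cdot|_w$ be the absolute value extending the usual
one of $\Q$, and put $n_w:=[K_w:\Q_w]/[K:\Q]$. We write $x_+:=\max\{x,0\}$. The Weil height and
the Mahler measure of $\alpha\in K^\times$ are given by
$$
h(\alpha):=\sum_w n_w(\log|\alpha|_w)_+,\qquad \log M(\alpha):=[\Q(\alpha):\Q]\,h(\alpha).
$$
For a number field $F$ we set
$$
n_F(\alpha):=\min_{j\geq1}\,[F(\alpha^j):F],
$$
and we call $\alpha$ \emph{stable over $F$} if $n_F(\alpha)=[F(\alpha):F]$. Ramification always
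refers to the finite places. The ramification of a number $\alpha$ is that of $\Q(\alpha)/\Q$.

A question of {\sc Lehmer} \cite{Le} has led to the following conjecture.

\begin{conj}
There is a constant $c>0$ such that $\log M(\alpha)\geq c$ for every $\alpha\in\Qb^\times$ which
is not a root of unity.
\end{conj}

{\sc Dobrowolski} \cite{Do} proved this up to a factor $(\log\log d/\log d)^3$, where $d$ is the
degree of $\alpha$. For a given class of numbers one can ask for more: does the Mahler measure
tend to infinity with the degree? Equivalently, does Northcott's finiteness theorem hold for $M$
with no bound on the degree? For non-torsion generators of Galois extensions it does, by a theorem
of {\sc Amoroso} and {\sc Masser} \cite{Am-Ma}. In general it does not, as the polynomials
$X^d-2$ and $X^d-X-1$ show. We study this question for numbers ramified at a fixed set of primes,
with no hypothesis on the Galois group.

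A link between small height and ramification was found recently. For an extension $K/F$ of number
fields with different $\Df_{K/F}$, a finite place $w$ of $K$ and an integer $k\geq1$, put
$$
\delta_w(K/F):=-\log|\Df_{K/F}|_w,\qquad
E_K(k):=\sum_{w\nmid\infty}n_w\big(\delta_w(K/\Q)+\log|k|_w\big)_+ .
$$
Thus $E_K(1)$ is the logarithm of the root discriminant of $K$.

\begin{thm}[{\cite[Theorem 1.2]{Jh-Th}}]\label{JT}
Let $K$ be a number field, let $\alpha\in K^\times$ be of infinite order, and let $k\geq1$ be an
integer. Then
$$
2k\,h(\alpha)+E_K(k)>0.2157 .
$$
\end{thm}

{\sc Jha} and {\sc Thangadurai} deduce this from the absolute spectral height theorem of OpenAI,
which they take from a preprint. According to \cite[\S1.9]{Jh-Th}, {\sc Chen} obtained the
inequality independently, with a smaller constant. We use Theorem~\ref{JT} as quoted. All our
results depend on it, except Theorem~\ref{wild} and Corollary~\ref{ppart}.

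Let $S$ be a finite non-empty set of primes, and let $\Q_S^t$ be the maximal tame extension of $\Q$
unramified outside $S$. If $N$ is the product of the primes of $S$, then $E_F(N)=0$ for every
number field $F\subset\Q_S^t$. The authors above conclude that the positive heights in $\Q_S^t$ are
bounded away from $0$, which answers a question of Ellenberg. Wild ramification weakens the
conclusion. If $\alpha$ is unramified outside $S$, wildly ramified at $s$ primes, and of degree $d$
over $\Q_S^t$, a direct use of Theorem~\ref{JT} gives $h(\alpha)\gg d^{-s}$. Theorem~A of
\cite{Jh-Th} gives $h(\alpha)\gg(d^2\log 2d)^{-1}$. Neither bound forces the Mahler measure to
grow. Growth is obtained in \cite[Theorem F]{Jh-Th} for a different class: numbers of bounded
degree over a compositum of normal closures of fields $K$ with $E_K(N)$ small.

Here is our main result. It imposes no condition at the wild primes.

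\begin{thm}\label{main}
Let $F$ be a number field and $N\geq2$ an integer with $E_F(N)\leq1/20$. Let $W$ be a set of
$s\geq1$ primes dividing $N$. Let $\alpha\in\Qb^\times$ be of infinite order. Assume that
$F(\alpha)/F$ is unramified at the places not dividing $N$, and at most tamely ramified at the
places not above $W$. If $n:=n_F(\alpha)\geq N^{200}$, then
$$
[F(\alpha):F]\,h(\alpha)\ \geq\
\begin{cases}
\dfrac{\log n}{52\,\log(N\log n)} & \text{if } s=1,\\[4mm]
\dfrac1{15\,s} & \text{for every } s.
\end{cases}
$$
\end{thm}

With $F=\Q$, the first bound answers the finiteness question when there is one wild prime.

\begin{cor}\label{finite}
Let $S$ be a finite non-empty set of primes and let $T>1$. Let $\mathcal A$ be the set of
$\alpha\in\Qb^\times$ which are unramified outside $S$, are wildly ramified at no more than one
prime, and satisfy $M(\alpha)\leq T$. There is a finite, effectively computable set
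$\mathcal B\subset\Qb^\times$ such that:
\begin{enumerate}
\item each $\alpha\in\mathcal A$ satisfies $\alpha^b=\zeta\beta$ for some integer $b\geq1$, some
root of unity $\zeta$ and some $\beta\in\mathcal B$;
\item each $\alpha\in\mathcal A$ which is stable over $\Q$ lies in $\mathcal B$.
\end{enumerate}
In particular, $\mathcal A$ contains only finitely many Pisot or Salem numbers.
\end{cor}

This applies, for instance, to the union of all number fields whose discriminant is, up to sign, a
power of a given prime $p$. The radicals cannot be avoided, since $p^{1/p^j}$ is unramified outside
$p$ and has Mahler measure $p$ for every $j$.

The uniformity in $F$ also gives a relative bound, of the kind studied over abelian extensions by
{\sc Amoroso} and {\sc Zannier} \cite{Am-Za}. The same radicals show that its dependence on the
degree is optimal.

\begin{cor}\label{relative}
Let $S$ be a set of $s\geq1$ primes, with product $N$. If $\alpha\in\Qb^\times$ is of infinite
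order and unramified outside $S$, then
$$
h(\alpha)\geq\frac{N^{-200s}}{10\,[\Q_S^t(\alpha):\Q_S^t]} .
$$
\end{cor}

We do not know whether Corollary~\ref{finite} remains true with two or more wild primes. We can
treat several wild primes when the different is evenly distributed above each of them, for example
when each has a single place above it.

\begin{cor}\label{even}
Let $\alpha$ be stable over $\Q$, of degree $d\geq3$, and put $K:=\Q(\alpha)$. Let $N$ be the
product of the primes ramified in $K$, and $s$ the number of wildly ramified primes. Assume that,
for each wildly ramified $p$, the number $\delta_w(K/\Q)$ is the same for all $w\mid p$. Then
$$
M(\alpha)^{2s}\log M(\alpha)\geq\frac{d}{10\,N^2(4\log d)^s} .
$$
\end{cor}

\section{Outline of the proof.}

Let $\alpha$ be stable of degree $d$ over $F$, and put $K:=F(\alpha)$ and $\mu:=d\,h(\alpha)$. For a
prime $p$ and a real number $x$, define
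\begin{equation}\label{deff}
f_p(x):=\sum_{w\mid p}n_w\big(\delta_w(K/F)-x\big)_+ .
\end{equation}
This function is convex and non-increasing, and it vanishes for $x\geq\log(pd)$.

Section~\ref{prel} reduces the problem to stable numbers and proves a local estimate. If the
different at $w\mid p$ is large and $q$ is a small power of $p$, then the product of the distances
from $\zeta\alpha$ to the conjugates of $\alpha$ is small at $w$, for every $q$-th root of unity
$\zeta$.

In Section~\ref{sectwild} we insert this estimate into the Vandermonde determinant of all
translates of all conjugates of $\alpha$. The $p$-adic gain is of order $q^2d$, as is the height
term, whereas Hadamard's inequality only costs $qd\log(qd)$. This gives
$f_p(x)\leq2\mu+o(1)$ already for $x$ of order $\log\log d$.

The scheme is that of Dobrowolski, in the determinant form of {\sc Cantor} and {\sc Straus}
\cite{Ca-St}. The use of translations by $p$-torsion points in place of the Frobenius map comes
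from {\sc Amoroso} and {\sc David} \cite{Am-Da}. The additional point here is that the gain from
these translations grows with the different.

Section~\ref{sectmain} concludes. Suppose that $p$ is the only wild prime and that $\mu\leq\log d$.
Theorem~\ref{JT} shows that $f_p(x)$ still exceeds a positive constant at
$x=\log d-O(\log\log d)$, very close to the point where it must vanish. By convexity, $f_p$ is at
least of order $\log d/\log\log d$ for small $x$, and hence so is $\mu$.

\section{Preliminary results.}\label{prel}

\subsection{Reduction to stable numbers.}

The following descent is classical; compare \cite{Ra} and \cite[\S6]{Jh-Th}.

\begin{lem}\label{descent}
Let $F$ be a number field and $\alpha\in\Qb^\times$. Put $d:=[F(\alpha):F]$ and $n:=n_F(\alpha)$.
Then $b:=d/n$ is an integer, and there is a number $\beta\in F(\alpha)$, stable of degree $n$ over
$F$, such that $\alpha^b/\beta$ is a root of unity. In particular $n\,h(\beta)=d\,h(\alpha)$.
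\end{lem}

\begin{proof}
Choose $j$ such that $K_0:=F(\alpha^j)$ has degree $n$ over $F$. Then $b=[F(\alpha):K_0]$. Let
$\beta$ be the norm of $\alpha$ from $F(\alpha)$ to $K_0$. Every conjugate of $\alpha$ over $K_0$
is $\alpha$ times a $j$-th root of unity, so $\beta^j=\alpha^{bj}$. For $t\geq1$, the field
$F(\beta^t)$ lies in $K_0$ and contains $\alpha^{bjt}$. By minimality of $n$, it equals $K_0$.
\end{proof}

\subsection{The different.}

Let $K/F$ be an extension of number fields, let $w\mid v\mid p$ be places of $K$, $F$ and $\Q$, and
let $e$ be the ramification index of $w$ over $v$. By \cite[Ch.~III, \S\S4 and 6]{Se},
\begin{equation}\label{serre}
\delta_w(K/\Q)=\delta_v(F/\Q)+\delta_w(K/F),\qquad
0\leq\delta_w(K/F)\leq\log p-\log|e|_w .
\end{equation}
In particular $\delta_w(K/F)\leq\log(p[K:F])$. Moreover $\delta_w(K/F)\leq\log p$ in the tame case,
and $\delta_w(K/F)=0$ in the unramified case.

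\begin{lem}\label{Ebound}
Let $W$ be a set of primes dividing $N$. Assume that $K/F$ is unramified at the places not dividing
$N$, and at most tamely ramified at the places not above $W$. For each $p\in W$ let $Q_p\geq1$ be a
power of $p$, and put $k:=N^2\prod_{p\in W}Q_p$. Then, with $f_p$ as in \eqref{deff},
$$
E_K(k)\leq E_F(N)+\sum_{p\in W}f_p\big(\log(pQ_p)\big).
$$
\end{lem}

\begin{proof}
For $w\mid v\mid p$, the first formula of \eqref{serre} gives
$$
\big(\delta_w(K/\Q)+\log|k|_w\big)_+\leq
\big(\delta_v(F/\Q)+\log|N|_v\big)_+ +\big(\delta_w(K/F)+\log|k/N|_w\big)_+ .
$$
If $p\notin W$, the last term is zero: either $w$ is unramified, or it is tame and $p$ divides
$k/N$. If $p\in W$, then $pQ_p$ divides $k/N$. Now multiply by $n_w$ and sum, using
$\sum_{w\mid v}n_w=n_v$.
\end{proof}

\subsection{Extrapolation.}

In this subsection we work in $\Qb_p$, with $|p|=1/p$. Fix $q=p^j$ with $j\geq1$, and put
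$$
\rho:=p^{-1/(p^{j-1}(p-1))}.
$$
Every $q$-th root of unity $\zeta$ satisfies $|1-\zeta|\leq\rho$, with equality if $\zeta$ is
primitive.

\begin{lem}\label{powers}
If $|x|,|y|\leq1$ and $|x-y|\leq\rho$, then $|x^i-y^i|\leq(q/p)\,|i|$ for every integer $i\geq1$.
\end{lem}

\begin{proof}
Put $r_t:=|x^{p^t}-y^{p^t}|$. The binomial formula gives $r_{t+1}\leq\max\{r_t/p,\,r_t^p\}$. For
$r>0$ we have $r^p\geq r/p$ exactly when $r\geq p^{-1/(p-1)}$. By induction,
$r_t\leq\rho^{p^t}$ for $t\leq j-1$. Thus $r_{j-1}\leq p^{-1/(p-1)}$, and $r_{t+1}\leq r_t/p$ for
$t\geq j-1$. It follows that $r_t\leq p^{j-1-t}$ for all $t\geq0$. Finally, if $p^t$ is the exact
power of $p$ dividing $i$, then $|x^i-y^i|\leq r_t$.
\end{proof}

Let $L_1\subset L$ be finite extensions of $\Q_p$, and let $L_0/L_1$ be the maximal unramified
subextension of $L/L_1$. Let $\pi$ be a uniformizer of $L$, and let $\Sigma$ be the set of
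$L_0$-embeddings of $L$ into $\Qb_p$. Put $\delta:=-\log|\Df_{L/L_1}|$. If
$g=\sum_{i=0}^{e}a_iX^i$ is the minimal polynomial of $\pi$ over $L_0$, then
\cite[Ch.~I, \S6 and Ch.~III, \S6]{Se}
\begin{equation}\label{mono}
\Oc_L=\Oc_{L_0}[\pi],\qquad
\prod_{\sigma\in\Sigma,\ \sigma\neq\mathrm{id}}|\pi-\sigma\pi|=|g'(\pi)|=\exp(-\delta).
\end{equation}
The next lemma shows that truncating these distances at $\rho$ loses at most a factor $q$.

\begin{lem}\label{cluster}
We have
$$
\prod_{\sigma\in\Sigma}\max\{|\pi-\sigma\pi|,\rho\}\leq q\exp(-\delta).
$$
\end{lem}

\begin{proof}
The numbers $|\pi|^{i-1}$, for $1\leq i\leq e$, are distinct modulo $|L_0^\times|$. Hence the
non-zero terms of $g'(\pi)=\sum_i ia_i\pi^{i-1}$ have distinct absolute values, and each of these
is at most $\exp(-\delta)$. Since $|\pi|^{i-1}\geq|\pi|^e\geq1/p$, we get
$$
|ia_i|\leq p\exp(-\delta)\qquad(1\leq i\leq e).
$$
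Let $\zeta$ be a primitive $q$-th root of unity, and put $y:=\pi+(1-\zeta)u$ with $|u|=1$. If $u$
avoids finitely many residue classes, then $|y-\sigma\pi|=\max\{|\pi-\sigma\pi|,\rho\}$ for all
$\sigma\in\Sigma$. Such a $u$ exists because the residue field of $\Qb_p$ is infinite. The product
in the statement is then $|g(y)|$. Since $g(\pi)=0$, Lemma~\ref{powers} gives
$$
|g(y)|=\Big|\sum_{i=1}^ea_i(y^i-\pi^i)\Big|\leq\frac qp\max_{1\leq i\leq e}|ia_i|
\leq q\exp(-\delta).
$$
\end{proof}

Consider the chordal distance
$$
\Delta(x,y):=\frac{|x-y|}{\max\{1,|x|\}\max\{1,|y|\}}\leq1 .
$$
It is unchanged when $x$ and $y$ are both inverted, or both multiplied by the same root of unity.

\begin{prop}\label{extra}
Let $\alpha\in L^\times$ and $\zeta^q=1$. Then
$$
\sum_{\substack{\sigma\in\Sigma\\ (\zeta,\sigma)\neq(1,\mathrm{id})}}
\log\Delta(\zeta\alpha,\sigma\alpha)\leq-(\delta-\log q)_+ .
$$
\end{prop}

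\begin{proof}
The sum is at most $0$, so it suffices to bound it by $\log q-\delta$. Replacing $(\alpha,\zeta)$
by $(\alpha^{-1},\zeta^{-1})$ if necessary, we may assume that $|\alpha|\leq1$. Then
$\alpha\in\Oc_{L_0}[\pi]$, so $|\alpha-\sigma\alpha|\leq|\pi-\sigma\pi|$ for all
$\sigma\in\Sigma$. If $\zeta=1$, the bound follows from \eqref{mono}. If $\zeta\neq1$, we have
$|\zeta\alpha-\sigma\alpha|\leq\max\{|\pi-\sigma\pi|,\rho\}$, and Lemma~\ref{cluster} applies.
\end{proof}

\section{An explicit bound for wild ramification.}\label{sectwild}

This section does not use Theorem~\ref{JT}.

\begin{thm}\label{wild}
Let $F$ be a number field, let $\alpha\neq0$ have degree $d$ over $F$, and put $K:=F(\alpha)$. Let
$q>1$ be a power of a prime $p$ such that $F(\alpha^q)=K$. Then
$$
\sum_{w\mid p}n_w\big(\delta_w(K/F)-\log q\big)_+\ \leq\ 2d\,h(\alpha)+\frac{\log(qd)}q .
$$
\end{thm}

For comparison, Theorem~D of \cite{Jh-Th}, which is also proved with a Vandermonde determinant,
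bounds the sum of $n_w\delta_w(K/F)$ over all finite places. For stable $\alpha$ and an integer
$T\geq2$, its bound is $(d-1)\big(\frac{\log T}{T-1}+2(T-1)h(\alpha)\big)$. When $h(\alpha)$ is of
order $1/d$, this is at least of order $\sqrt d$. The right-hand side of Theorem~\ref{wild} is then
bounded as soon as $q\geq\log d$.

\step{The auxiliary determinant}

Let $\alpha_1,\dots,\alpha_d$ be the conjugates of $\alpha$ over $F$, and put
$$
Z:=\{\xi\alpha_i\ :\ \xi^q=1,\ 1\leq i\leq d\},\qquad D:=qd .
$$
The numbers $\alpha_i^q$ are distinct and non-zero, so $Z$ has exactly $D$ elements. It is the set
of roots of $\prod_i(X^q-\alpha_i^q)\in F[X]$. Hence the determinant
$V:=\det(x^t)_{x\in Z,\ 0\leq t<D}$ satisfies $V^2\in F^\times$.

For each place $v$ of $F$, fix an embedding of $\Qb$ into $\overline{F_v}$ over $F$, and put
$$
A_v:=\frac{|V|_v^2}{\prod_{x\in Z}\max\{1,|x|_v\}^{2(D-1)}}
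=\prod_{\substack{(x,y)\in Z^2\\ x\neq y}}
\frac{|x-y|_v}{\max\{1,|x|_v\}\max\{1,|y|_v\}} .
$$
Since $\sum_vn_v\sum_{x\in Z}(\log|x|_v)_+=D\,h(\alpha)$, the product formula gives
\begin{equation}\label{pf}
\sum_vn_v\log A_v=-2D(D-1)\,h(\alpha).
\end{equation}
At an archimedean place, Hadamard's inequality gives $A_v\leq D^D$. At a finite place, each factor
of the last product is at most $1$, so $A_v\leq1$.

\step{Extrapolation}

Let $v\mid p$. The $F$-embedding $\alpha\mapsto\alpha_i$ induces a place $w(i)\mid v$ of $K$, and
each $w\mid v$ arises from exactly $[K_w:F_v]$ indices $i$.

Fix $i$ and two $q$-th roots of unity $\xi,\xi'$. Apply Proposition~\ref{extra} to $\alpha_i$, with
$L_1=F_v$, $L=F_v(\alpha_i)$ and $\zeta=\xi/\xi'$. As $\alpha_i$ generates $L$, the numbers
$\sigma\alpha_i$ with $\sigma\in\Sigma$ are distinct members of $\{\alpha_1,\dots,\alpha_d\}$. The
other conjugates contribute non-positive terms, so
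$$
\sum_{\substack{1\leq i'\leq d\\ (\xi',i')\neq(\xi,i)}}
\log\Delta(\xi\alpha_i,\xi'\alpha_{i'})\leq-\big(\delta_{w(i)}(K/F)-\log q\big)_+ .
$$
Summing over $i$, $\xi$ and $\xi'$, we obtain
$$
\log A_v\leq-q^2\sum_{w\mid v}[K_w:F_v]\big(\delta_w(K/F)-\log q\big)_+ .
$$

\step{Conclusion}

We have $n_v[K_w:F_v]=d\,n_w$. Inserting the local bounds into \eqref{pf} therefore gives
$$
q^2d\sum_{w\mid p}n_w\big(\delta_w(K/F)-\log q\big)_+\leq2D^2h(\alpha)+D\log D .
$$
Dividing by $q^2d$ proves Theorem~\ref{wild}.\hfill$\square$

\bigskip

An inequality of {\sc Mahler} \cite{Ma} implies $|\disc\Q(\alpha)|^{1/d}\leq d\,M(\alpha)^2$. For a
stable number, a fixed prime can account for only a logarithmic part of the factor $d$.

\begin{cor}\label{ppart}
Let $\alpha$ be stable over $\Q$, of degree $d\geq3$. If $p^a$ is the exact power of the prime $p$
dividing $\disc\Q(\alpha)$, then
$$
p^{a/d}\leq4p\,(\log d)\,M(\alpha)^2 .
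$$
\end{cor}

\begin{proof}
Let $q$ be the least power of $p$ with $q\geq\log d$, so that $1<q<p\log d$. Put $K:=\Q(\alpha)$.
We have $\sum_{w\mid p}n_w=1$ and $\sum_{w\mid p}n_w\delta_w(K/\Q)=(a/d)\log p$. So
Theorem~\ref{wild} gives $p^{a/d}\leq q\,M(\alpha)^2(qd)^{1/q}$. Finally
$(qd)^{1/q}\leq\exp(0.37+1)<4$.
\end{proof}

\section{Proof of the main theorem.}\label{sectmain}

The hypotheses on ramification pass to subextensions. By Lemma~\ref{descent}, we may therefore
assume that $\alpha$ is stable of degree $n$ over $F$. Put
$$
K:=F(\alpha),\qquad \mu:=n\,h(\alpha),\qquad \Lambda:=\log n .
$$
Since $N\geq2^s$, we have
\begin{equation}\label{size}
\Lambda\geq200\log N\geq138\,s .
\end{equation}
Both bounds of the theorem are clear if $\mu>\Lambda$, so we assume that $\mu\leq\Lambda$.

\subsection{Choice of the parameters.}

Put $B:=3\log N+2s\log\Lambda$, and fix a prime $\ell\in W$. Let $Q_\ell$ be the least power of
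$\ell$ with $Q_\ell\geq n\exp(-B)$. For every other $p\in W$, let $Q_p$ be the least power of $p$
with $Q_p\geq\Lambda^2$. Finally, let
$$
k:=N^2\prod_{p\in W}Q_p .
$$

\begin{lem}\label{param}
We have $2\log\Lambda\leq B\leq\Lambda/8$ and $2k\,h(\alpha)\leq2/\Lambda$.
\end{lem}

\begin{proof}
The lower bound for $B$ is clear. From $N\geq s!$ we get $s\log s\leq\log N+s$. Moreover
$\Lambda/s\geq138$, and $(\log t)/t\leq0.036$ for $t\geq138$. Hence, by \eqref{size},
$$
s\log\Lambda=s\log s+s\log(\Lambda/s)\leq
\Big(\frac1{200}+\frac1{138}+0.036\Big)\Lambda\leq0.05\,\Lambda .
$$
Thus $B\leq0.115\,\Lambda\leq\Lambda/8$. In particular $n\exp(-B)>1$, so that
$Q_\ell<\ell\,n\exp(-B)$. For $p\neq\ell$ we have $Q_p<p\Lambda^2$. As $\prod_{p\in W}p\leq N$,
this gives
$$
k\leq N^3\Lambda^{2(s-1)}\,n\exp(-B)=n/\Lambda^2 .
$$
Therefore $2k\,h(\alpha)\leq2\mu/\Lambda^2\leq2/\Lambda$.
\end{proof}

\subsection{Estimate of the different.}

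Put $A:=2\mu+2/\Lambda$. Let $p\in W$, and let $q$ be the least power of $p$ with
$q\geq\Lambda^2$. Then
$$
\frac{\log(qn)}q\leq\frac{2\log\Lambda+\Lambda}{\Lambda^2}\leq\frac2\Lambda .
$$
Since $\alpha$ is stable, Theorem~\ref{wild} gives $f_p(\log q)\leq A$. As $q<p\Lambda^2$ and $f_p$
is non-increasing, we obtain
\begin{equation}\label{low}
f_p\big(\log(p\Lambda^2)\big)\leq A\qquad(p\in W).
\end{equation}
In particular $f_p(\log(pQ_p))\leq A$ for $p\in W\setminus\{\ell\}$.

At the prime $\ell$ we use convexity. Put
$$
x_0:=\log\ell+2\log\Lambda,\qquad x_1:=\log\ell+\Lambda-B,\qquad x_2:=\log\ell+\Lambda .
$$
By Lemma~\ref{param}, $x_0\leq x_1\leq x_2$ and $x_2-x_0\geq7\Lambda/8$. We have
$f_\ell(x_0)\leq A$ by \eqref{low}, and $f_\ell(x_2)=0$ by \eqref{serre}. Since
$\log(\ell Q_\ell)\geq x_1$, it follows that
$$
f_\ell\big(\log(\ell Q_\ell)\big)\leq f_\ell(x_1)\leq\frac{x_2-x_1}{x_2-x_0}\,A
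\leq\frac{8B}{7\Lambda}\,A .
$$
Lemma~\ref{Ebound} now gives
\begin{equation}\label{Ek}
E_K(k)\leq\frac1{20}+\theta A,\qquad\text{where}\quad
\theta:=s-1+\frac{8B}{7\Lambda}\leq s .
\end{equation}

\subsection{Conclusion.}

By Theorem~\ref{JT}, Lemma~\ref{param} and \eqref{Ek},
$$
0.2157<\frac2\Lambda+\frac1{20}+2\theta\mu+\frac{2s}\Lambda .
$$
By \eqref{size}, $(2+2s)/\Lambda\leq4/138<0.029$. Hence $\theta\mu>0.068>1/15$. Since
$\theta\leq s$, we get $\mu\geq1/(15s)$.

If $s=1$, then
$$
\theta=\frac{8(3\log N+2\log\Lambda)}{7\Lambda}\leq\frac{24\log(N\Lambda)}{7\Lambda},
$$
and so
$$
\mu\geq\frac{7\Lambda}{360\log(N\Lambda)}\geq\frac{\Lambda}{52\log(N\Lambda)} .
$$
This proves Theorem~\ref{main}.\hfill$\square$

\section{Proof of the corollaries.}

\begin{proof}[Proof of Corollary~\ref{finite}]
Let $N$ be the product of the primes of $S$. Let $\alpha\in\mathcal A$ and $n:=n_\Q(\alpha)$. If
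$\alpha$ is a root of unity, then $n=1$. Otherwise, apply Theorem~\ref{main} with $F=\Q$ and
$W=\{p\}$, where $p$ is the wild prime if there is one, and any prime of $S$ if not. We find that
$$
n<N^{200}\qquad\text{or}\qquad\log n\leq52\,(\log T)\log(N\log n).
$$
In all cases $n\leq n_0$, where $n_0$ is effectively computable from $N$ and $T$.

Let $\mathcal B$ be the set of non-zero algebraic numbers of degree at most $n_0$ and Mahler measure
at most $T$. Their minimal polynomials over $\mathbb Z$ have coefficients bounded by $2^{n_0}T$, so
$\mathcal B$ is finite. The number $\beta$ given by Lemma~\ref{descent} has degree $n$ and satisfies
$M(\beta)=M(\alpha)$, so it lies in $\mathcal B$. If $\alpha$ is stable, then $\alpha$ itself has
degree $n$ and lies in $\mathcal B$.

It remains to check that a Pisot or Salem number $\alpha$ is stable. Otherwise two distinct
conjugates would have the same $j$-th power for some $j\geq1$. After applying an automorphism, we
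may assume that one of them is $\alpha$. This is impossible, because $\alpha$ is the only conjugate
of modulus greater than $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{relative}]
Let $F$ be the number field generated by the coefficients of the minimal polynomial of $\alpha$
over $\Q_S^t$. Then $E_F(N)=0$, the extension $F(\alpha)/F$ is unramified outside $S$, and
$[F(\alpha):F]=[\Q_S^t(\alpha):\Q_S^t]$. Put $n:=n_F(\alpha)$. If $n\geq N^{200}$,
Theorem~\ref{main} with $W=S$ gives a stronger bound than the one claimed.

Suppose that $n<N^{200}$. Take $\beta$ as in Lemma~\ref{descent}, and put $K:=F(\beta)$. For
$p\in S$, let $Q_p$ be the largest power of $p$ not exceeding $n$. By \eqref{serre},
$f_p(\log(pQ_p))=0$. So Lemma~\ref{Ebound} provides an integer $k\leq N^2n^s$ with $E_K(k)=0$.
Theorem~\ref{JT} then gives
$$
[F(\alpha):F]\,h(\alpha)=n\,h(\beta)\geq\frac1{10\,N^2n^{s-1}}\geq\frac{N^{-200s}}{10}.
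$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{even}]
Let $p$ be wildly ramified. By the hypothesis and Corollary~\ref{ppart}, the common value of
$\exp\delta_w(K/\Q)$ for $w\mid p$ is at most $4p(\log d)M(\alpha)^2$. Let $k_p$ be the least power
of $p$ which is at least this common value. Then $k_p\leq4p^2(\log d)M(\alpha)^2$. For a tamely
ramified prime $p$, put $k_p:=p$. The product $k$ of all the $k_p$ satisfies
$$
E_K(k)=0,\qquad k\leq N^2(4\log d)^sM(\alpha)^{2s}.
$$
Being stable of degree greater than $1$, the number $\alpha$ is not a root of unity. So
Theorem~\ref{JT} gives $k\log M(\alpha)\geq d/10$, and the result follows.
\end{proof}

\end{document}
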